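# A short proof of the matroid cups theorem, with discrepancy below 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arndt, Moseley and Pruhs recently gave a polynomial-time algorithm for matroid cups with discrepancy at most 33. We give a much shorter proof, which also lowers the bound to 5/2. We write the target frequencies as one base plus a nonnegative combination of swaps that form a forest, and we round the stars of this forest independently. Every element lies in at most two stars, so errors do not accumulate.

## 1. Introduction

Let $M$ be a matroid on a set $U$ of $n$ elements, given by an independence oracle. Let $r$ be its rank function, and let $P$ be the convex hull of the indicator vectors $\mathbf 1_I$ of its independent sets. We write $z(S)=\sum_{u\in S}z_u$ and $[k]=\{1,\dots,k\}$.

In the *matroid cups* problem we are given a rational vector $x\in P$. We must output independent sets $I_1,I_2,\dots$, one at a time, so that the count vector
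$$N(t)=\mathbf 1_{I_1}+\dots+\mathbf 1_{I_t}$$
stays close to $tx$. The *discrepancy* at time $t$ is $\|N(t)-tx\|_\infty$. The assumption $x\in P$ is necessary for bounded discrepancy, because $N(t)/t\in P$.

### Previous results

Discrepancy below 1 is achievable in polynomial time for matroids of rank one, by Tijdeman [10], and for uniform matroids, by Baruah, Cohen, Plaxton and Varvel [4]. No smaller constant is possible, even in rank one.

Mendoza-Cadena, Merino, Nielsen and Schewior [8] used matroid intersection to show that every matroid has a schedule with discrepancy below 1. Their algorithm is pseudo-polynomial, since its running time depends on the common denominator of $x$.

Arndt, Moseley and Pruhs [2, Theorem 2] gave the first polynomial-time algorithm with constant discrepancy for all matroids. Their bound is 33. To our knowledge, theirs is the only previous proof of any constant bound in polynomial time.

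### The result

**Theorem.** *There is a deterministic algorithm that, given $M$ and a rational $x\in P$, outputs independent sets $I_1,I_2,\dots$ with*
$$\|N(t)-tx\|_\infty<\tfrac52\qquad\text{for all }t\ge0.$$
*The time used to produce each set, including the first, is polynomial in $n$ and the encoding length of $x$, with a bound independent of $t$. If $x(U)=r(U)$, then every $I_t$ is a base.*

### What is new

We keep three ideas from [2]:

- Schedule in blocks of polynomial length $H$.
- Work relative to the heaviest base in a convex decomposition of $x$. The case distinction in our Step 3 is adapted from their Lemma 3.
- Pass to a fractional solution with acyclic support.

In [2], every block must contain each element $u$ either $\lfloor Hx_u\rfloor$ or $\lfloor Hx_u\rfloor+1$ times. This couples the rounding decisions, and errors propagate down a tree. Sections 4–7 of [2] control them with a series-parallel representation, an auxiliary random process, a decomposition into chunks, two levels of clocks for each chunk and parity, and a geometric damping argument.

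We drop that requirement. We round the *cumulative number of times each swap is used*, and observe that the blocks are feasible as long as these counters never decrease and stay near their targets. Different stars of the forest then need no coordination. None of the machinery just listed is needed, and neither is the reduction to transversal matroids in [2].

The new argument is in Section 3. Section 2 proves the two known rounding lemmas that it uses. Both are used without proof in [2], the first in a slightly different form.

### Standard tools

We use polynomial-time linear programming and three classical facts, which [2] also relies on. See [9, Chapters 39–41].

**(A) The matroid polytope** (Edmonds [7], Cunningham [6]). We have $P=\{z\ge 0: z(S)\le r(S)\text{ for all }S\subseteq U\}$. A rational point of $P$ can be written in polynomial time as a convex combination of at most $n+1$ indicator vectors of independent sets.

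**(B) Base exchange** (Brualdi [5]). For any bases $B,B'$ there is a bijection $\pi:B\setminus B'\to B'\setminus B$ such that $B-b+\pi(b)$ is a base for every $b\in B\setminus B'$.

**(C) Matroid intersection** (Edmonds [7]). If a vector $y$ lies in the polytopes of two matroids on a set $W$, then they have a common independent set of size at least $y(W)$. A largest common independent set can be found in polynomial time.

## 2. Two known rounding lemmas

A *counter* is a nondecreasing integer sequence $g(0)=0,g(1),g(2),\dots$. The first lemma is the earliest-deadline rule of Tijdeman [10] and Balinski and Young [3] (see also [1]), run at total rate $F$.

**Lemma 1.** *Let $f_1,\dots,f_k$ be positive rationals with sum $F\le1$. There are counters $g_1,\dots,g_k$ such that, for all $t$,*
$$|g_i(t)-tf_i|<1\quad\text{for each }i,\qquad\text{and}\qquad\Big|\sum_i g_i(t)-tF\Big|\le\tfrac12 .$$
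*Their increments can be generated in polynomial time per step, with a bound independent of $t$.*

*Proof.* We keep the sum of the counters equal to $G(t)=\lfloor tF+\frac12\rfloor$, which gives the second bound. In step $t$, call $i$ *eligible* if $g_i(t-1)<tf_i$, and call $(g_i(t-1)+1)/f_i$ its *deadline*. If $G(t)=G(t-1)$, do nothing. Otherwise add 1 to an eligible counter whose deadline is earliest. An eligible counter exists because $G(t-1)=G(t)-1<tF$.

Eligibility ensures $g_i(t)<tf_i+1$. Suppose that $g_i(t)\le tf_i-1$ for some $i$ and $t$. Let $s\le t$ be the last step in which a counter with deadline greater than $t$ was increased, or $s=0$ if there is none. Let $J$ consist of $i$ and all counters increased in steps $s+1,\dots,t$. Every $j\in J$ satisfies
$$g_j(t)\le tf_j\qquad\text{and}\qquad g_j(s)+1\le tf_j .$$
For $j=i$ this follows from our assumption. For the other $j$ it holds because their increments after step $s$ had deadlines at most $t$.

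If $s>0$, then in step $s$ each $j\in J$ had deadline at most $t$, so it was not eligible. Hence $g_j(s)\ge sf_j$, and this also holds if $s=0$. Summing over $J$ and using $g_i(t)\le tf_i-1$ gives
$$G(t)-G(s)=\sum_{j\in J}\big(g_j(t)-g_j(s)\big)\le (t-s)F-1 .$$
This contradicts $G(t)>tF-\frac12$ and $G(s)\le sF+\frac12$.

To run the rule, store only the lags $\ell_i=tf_i-g_i(t-1)$. An increment is due exactly when $\sum_i\ell_i\ge\frac12$, and it goes to an $i$ with $\ell_i>0$ that minimizes $(1-\ell_i)/f_i$. The lags are bounded and have a fixed common denominator. ∎

The second lemma is the existence theorem of [8], applied to a single block.

**Lemma 2.** *Let $H$ be a positive integer and let $z\in HP$ be an integer vector. In time polynomial in $n$ and $H$ one can find independent sets $I_1,\dots,I_H$ with*
$$\Big\|\sum_{s\le q}\mathbf 1_{I_s}-\frac qH z\Big\|_\infty<1\qquad\text{for }0\le q\le H .$$
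*In particular, $\sum_{s\le H}\mathbf 1_{I_s}=z$.*

*Proof.* Put $p=z/H\in P$. Let $W$ be the set of triples $(u,j,s)$, with $u\in U$, $j\in[z_u]$ and $s\in[H]$, for which the intervals $[j-1,j]$ and $[(s-1)p_u,\,sp_u]$ overlap in positive length. Let $y_{ujs}$ be that length. The triple stands for "the $j$-th occurrence of $u$ is in $I_s$". Note that $\sum_s y_{ujs}=1$ and $\sum_j y_{ujs}=p_u$.

Define two matroids on $W$. The first allows at most one triple for each pair $(u,j)$. The second requires that, for each $s$, the triples ending in $s$ have distinct first coordinates that form an independent set of $M$. This is a direct sum of restrictions of $M$, with elements replaced by parallel copies.

The two identities, together with $p\in P$, show that $y$ satisfies the rank inequalities of both matroids. Also $y(W)=z(U)$, which is the number of pairs $(u,j)$. So by (C) we can find a common independent set with exactly one triple for each pair $(u,j)$. For each chosen triple $(u,j,s)$, put $u$ in $I_s$.

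A triple with $s\le q$ has $j-1<qp_u$, and a triple with $s>q$ has $j>qp_u$. Hence $u$ occurs in $I_1,\dots,I_q$ at most $\lceil qp_u\rceil$ times and at least $\lfloor qp_u\rfloor$ times. ∎

## 3. Proof of the theorem

By (A), write $x=\sum_i\lambda_i\mathbf 1_{B_i}$ as a convex combination of at most $n+1$ independent sets, with all $\lambda_i>0$.

We may assume that every $B_i$ is a base. This is automatic if $x(U)=r(U)$. Otherwise add $r(U)$ dummy elements, and call a set independent if it has size at most $r(U)$ and its part in $U$ is independent. This is a matroid, namely a truncation of the direct sum of $M$ and a free matroid. Pad each $B_i$ to a base with dummies, which extends $x$ to the new elements. Deleting the dummies from a schedule for the enlarged instance gives a schedule for the original one. We keep the same notation for the enlarged instance, in which $n$ has at most doubled.

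Let $B$ be the base with the largest coefficient. This coefficient is at least $1/(n+1)$.

### Step 1: a forest of swaps

A *swap* is a pair $e=\{b,u\}$, with $b\in B$ and $u\notin B$, such that $B-b+u$ is a base. Put $d_e=\mathbf 1_{\{u\}}-\mathbf 1_{\{b\}}$. The swaps are the edges of a bipartite graph on $U$.

By (B), each $\mathbf 1_{B_i}-\mathbf 1_B$ is a sum of vectors $d_e$. So the system
$$x=\mathbf 1_B+\sum_e f_e\,d_e,\qquad f\ge0\tag{1}$$
is feasible. Compute a basic feasible solution $f$, and discard the swaps with $f_e=0$. The remaining vectors $d_e$ are linearly independent. The remaining edges therefore form a forest, because the alternating sum of the $d_e$ around a cycle is zero.

All edges $e$ at a vertex $v$ have the same entry $(d_e)_v$, namely $-1$ if $v\in B$ and $+1$ otherwise. So (1) gives $\sum_{e\ni v}f_e=|x_v-(\mathbf 1_B)_v|\le1$.

### Step 2: round each star separately

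Root each tree of the forest. The edges from a non-leaf vertex to its children form a star, and these stars partition the edges. Apply Lemma 1 to the rates $f_e$ of each star. This gives one counter $g_e$ for every edge. Define the integer vector
$$c(t)=t\,\mathbf 1_B+\sum_e g_e(t)\,d_e .$$
By (1),
$$c_v(t)-tx_v=\pm\sum_{e\ni v}\big(g_e(t)-tf_e\big).$$
The edge from $v$ to its parent, if there is one, contributes less than $1$ in absolute value. The edges from $v$ to its children together contribute at most $\frac12$. Hence
$$\|c(t)-tx\|_\infty<\tfrac32\qquad\text{for all }t.\tag{2}$$

### Step 3: the blocks are feasible

Let $H=3n(n+1)$. We claim that, for every $t$, the vector $z=c(t+H)-c(t)$ lies in $HP$. Since counters never decrease,
$$z=H\,\mathbf 1_B+\sum_e h_e\,d_e,\qquad\text{where } h_e=g_e(t+H)-g_e(t)\ge0.\tag{3}$$
We check that $z(S)\le Hr(S)$ for each $S\subseteq U$.

- **Suppose $|B\cap S|=r(S)$.** Each $\mathbf 1_B+d_e$ is the indicator vector of a base, so $d_e(S)\le0$. Then (3) gives $z(S)\le Hr(S)$.
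- **Suppose $|B\cap S|\le r(S)-1$.** Since $B$ has coefficient at least $1/(n+1)$, we have $x(S)=\sum_i\lambda_i|B_i\cap S|\le r(S)-\frac1{n+1}$. By (2), $\|z-Hx\|_\infty<3$. Therefore $z(S)\le Hx(S)+3n\le Hr(S)$.

Finally, (3) gives $z(U)=Hr(U)$. Thus for every $v\in U$,
$$z_v=z(U)-z(U-v)\ge Hr(U)-Hr(U-v)\ge0 .$$
By (A), $z\in HP$.

### Step 4: the schedule

For $t=0,H,2H,\dots$, apply Lemma 2 to $z=c(t+H)-c(t)$, and output the resulting sets as $I_{t+1},\dots,I_{t+H}$. Their sizes sum to $z(U)=Hr(U)$, so they are bases.

Since $c(0)=0$, we have $N(t)=c(t)$ at every multiple $t$ of $H$. For such $t$ and $0\le q\le H$, Lemma 2 shows that each coordinate of $N(t+q)$ differs by less than $1$ from that of
$$\Big(1-\frac qH\Big)c(t)+\frac qH\,c(t+H).$$
By (2), this point is within $\frac32$ of $(t+q)x$ in each coordinate. So the discrepancy is less than $\frac52$ at all times.

### Running time

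The preprocessing consists of one convex decomposition, $O(n^2)$ oracle calls to list the swaps, and one linear program. The rates $f_e$ form a basic solution, so they have polynomial encoding length.

For each block, we advance at most $n$ copies of the rule in Lemma 1 by $H=O(n^2)$ steps and record the increments $h_e$. We then form $z$ from (3) and solve one matroid intersection problem of polynomial size. The quantities $t$, $g_e(t)$ and $c(t)$ are never stored. Hence the work per block is polynomial in $n$ and the encoding length of $x$, with a bound independent of $t$. ∎
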